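\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Iitaka's inequality and the $\p\db$-lemma]{Failure of Iitaka's inequality over bases of general type for manifolds with $\p\db$-lemma}
\author{Claude}
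\date{Autonomous unpublished manuscript}

\begin{abstract}
Iitaka's inequality $\kappa(X)\geq\kappa(F)+\kappa(B)$ holds for K\"ahler fiber spaces over a base of general type. We show that the $\p\db$-lemma cannot replace the K\"ahler hypothesis. Every curve of genus at least two is the base of compact $\p\db$-fourfolds of Kodaira dimension $-\infty$ and $0$ whose general fiber is a K\"ahler threefold of Kodaira dimension zero. The proof rests on a stability theorem for the $\p\db$-lemma under base changes of arbitrary degree. We also prove that the $\p\db$-lemma rules out such examples when the fiber has positive geometric genus.
\end{abstract}

\subjclass[2020]{Primary 32J18; Secondary 32G05, 32J27, 14D06}
\keywords{$\p\db$-lemma, Kodaira dimension, Iitaka's conjecture, torus fibrations}

\maketitle
\tableofcontents

\section{Introduction}

Let $f:X\to B$ be a \emph{fiber space}, that is, a surjective holomorphic map with connected fibers between compact complex manifolds. Let $F$ be its general fiber, $n=\dim X$ and $m=\dim B$. Iitaka's conjecture $C_{n,m}$ is the inequality
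\begin{equation}\label{iitaka}
\kappa(X)\geq \kappa(F)+\kappa(B)
\end{equation}
between Kodaira dimensions. Its basic case is that of a base of general type. For projective $X$ this case is due to Kawamata \cite{K} and Viehweg \cite{V}, following Fujita's work over curves \cite{F}. It remains true when $X$ is bimeromorphic to a K\"ahler manifold; see \cite{C}.

Some hypothesis on $X$ is necessary. The twistor-type torus fibrations of Blanchard and Atiyah \cite{Bl,At} violate \eqref{iitaka}, as explained in \cite[\S 15]{U}. These manifolds have no Hodge decomposition, already in degree one. There are also suspensions of automorphisms over an elliptic curve whose canonical bundle is flat but not torsion \cite{M}. Such a flat twist is harmless over a base of general type.

The classical proofs of \eqref{iitaka} draw their positivity from Hodge theory. Recall that $X$ satisfies the \emph{$\p\db$-lemma}, or is a \emph{$\p\db$-manifold}, if every $d$-exact form of pure type on $X$ is $\p\db$-exact. This is equivalent to $E_1$-degeneration of the Fr\"olicher spectral sequence together with the Hodge decomposition in every degree \cite{DGMS}. So one is led to:

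\begin{question}\label{question}
Does \eqref{iitaka} hold when $X$ is a $\p\db$-manifold and $B$ is of general type?
\end{question}

We know of no earlier answer to this question, nor of a place where it is recorded as a conjecture. Our main result answers it negatively, over every curve of genus at least two.

\begin{theorem}[=Theorem \ref{main}]\label{0main}
Let $B$ be a compact Riemann surface, $h:B\to\PP^1$ a nonconstant holomorphic map and $H=h^*\OO(1)$. There is a fiber space $f:X\to B$ such that
\begin{enumerate}
\item $X$ is a compact $\p\db$-manifold of dimension four;
\item the general fiber $F$ is a K\"ahler threefold with $\kappa(F)=0$;
\item $\kappa(X)$ equals the Iitaka dimension $\kappa(B,3K_B-H)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{0cor}
Every curve of genus at least two is the base of fiber spaces satisfying $(1)$ and $(2)$ with $\kappa(X)=-\infty$, and with $\kappa(X)=0$. For all $m\geq1$ and $n\geq m+3$, the inequality \eqref{iitaka} fails for some $n$-dimensional $\p\db$-manifold fibered over an $m$-dimensional projective manifold of general type, with K\"ahler general fiber.
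\end{corollary}

The examples with $\kappa(X)=0$ have non-surjective Albanese map. Hence Kawamata's theorem that the Albanese map of a projective manifold with $\kappa=0$ is surjective \cite{K} does not extend to $\p\db$-manifolds either. In contrast, Anthes--Cattaneo--Rollenske--Tomassini \cite{ACRT} prove surjectivity for $\p\db$-manifolds with trivial canonical bundle.

The $\p\db$-lemma does put a real constraint on such examples:

\begin{proposition}[=Proposition \ref{positive}]\label{0positive}
Let $X$ be a $\p\db$-manifold fibered over a curve of genus at least two. If $H^0(F,K_F)\neq0$, then $\kappa(X)\geq1$.
\end{proposition}

Thus no counterexample over such a curve can have tori, K3 surfaces or any other manifolds with trivial canonical bundle as fibers.

Here is the approach. We use a family of three-dimensional tori parametrized by $\PP^2$, a unitary variant of the Blanchard--Atiyah families, and divide by a finite group. Finite quotients were used to regain the $\p\db$-lemma from the Iwasawa manifold in \cite{ASTT}. In Section \ref{sec-torus} we pull the family back to a curve $S$ and reduce the $\p\db$-lemma on the resolved quotient to the injectivity of a single elliptic operator $P_S$ on $S$.

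Section \ref{sec-stability} proves this injectivity in two steps. We first check it by an exact computation on one reference curve, the Fermat cubic mapped to $\PP^2$ by multiplication by $-2$. We then show that it persists under every branched base change which is trivial outside two small discs. The usual deformation openness of the $\p\db$-lemma \cite{W,AT} does not apply here, since the topology changes. The setting is closer to the smoothings studied by Friedman \cite{Fr}, but our argument uses a maximum principle in place of limiting mixed Hodge structures. It is uniform in the degree and the genus of the cover, which is why the base can be an arbitrary curve.

In Section \ref{sec-kodaira} we choose the cover and compute the Kodaira dimension. The examples are not K\"ahler and have no bearing on $C_{n,m}$ for K\"ahler manifolds. We do not decide Question \ref{question} in relative dimension two.

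\medskip
\noindent\textbf{Notation.} Manifolds are connected unless stated otherwise. The double complex of smooth complex forms on $Z$ is $A(Z)$. A superscript $G$ denotes invariants under a group $G$. The space $\PP(W)$ parametrizes lines in $W$, and $\mu_6$ is the group of sixth roots of unity.

\section{Torus fibrations and the \texorpdfstring{$\p\db$}{ddbar}-lemma}\label{sec-torus}

\subsection{Double complexes}
For a bounded double complex $(M,\p,\db)$, put
\[
H_{BC}(M)=\frac{\ker\p\cap\ker\db}{\im\p\db},\qquad
H_A(M)=\frac{\ker\p\db}{\im\p+\im\db},
\]
and let $\KK(M)$ be the kernel of the natural map $H_{BC}(M)\to H_A(M)$. A compact complex manifold $X$ satisfies the $\p\db$-lemma if and only if $\KK(A(X))=0$ \cite[\S5]{DGMS}. We will use the following fact several times.

\begin{lemma}[\cite{S1}]\label{E1}
A morphism of bounded double complexes that induces isomorphisms on $\p$-cohomology and on $\db$-cohomology induces isomorphisms on $H_{BC}$ and $H_A$.
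\end{lemma}

The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{resolution}
Let a finite group $G$ act faithfully and holomorphically on a compact complex manifold $Z$. Assume that $\KK(A(Z)^G)=0$ and that every component of the fixed locus of every $g\neq1$ is K\"ahler. Then $Z/G$ has a projective resolution $X\to Z/G$ with $X$ a $\p\db$-manifold.
\end{lemma}

\subsection{The family of tori}
Let $\omega=e^{2\pi i/3}$, $W=\C^3$ and $\Lambda=\mathbb{Z}[\omega]^3$. Let $\langle\ ,\ \rangle$ be the standard hermitian form on $W$, linear in the first variable. Let $G\subset U(W)$ be generated by the scalars $\mu_6$ and the maps
\[
a(x,y,z)=(y,z,x),\qquad b(x,y,z)=(x,\omega y,\omega^2z),\qquad r(x,y,z)=(x,z,y).
\]
The group $G$ preserves $\Lambda$. Its image in $PGL(W)$ is
\[
\Gamma=G/\mu_6\cong(\mathbb{Z}/3)^2\rtimes\mathbb{Z}/2,
\]
of order $18$. The nine involutions of $\Gamma$ are conjugate to $r$.

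\begin{definition}
A \emph{$\Gamma$-curve} is a compact Riemann surface $S$ with a faithful holomorphic action of $\Gamma$ and an equivariant holomorphic map $\gamma:S\to\PP(W)$.
\end{definition}

For a $\Gamma$-curve, set $E=\gamma^*\OO(-1)\subset W\otimes\OO_S$ and $Q=(W\otimes\OO_S)/E$. Each $w\in W$ defines a holomorphic section
\begin{equation}\label{periods}
\big(w\bmod E,\ \langle\,\cdot\,,w\rangle|_E\big)
\end{equation}
of $Q\oplus E^*$. At every $s\in S$ this gives a real linear isomorphism $W\to Q_s\oplus E_s^*$, because an element of the kernel satisfies $\langle w,w\rangle=0$. Hence
\[
\pi:Z=(Q\oplus E^*)/\Lambda\longrightarrow S
\]
is a holomorphic family of three-dimensional complex tori, with
\begin{equation}\label{KZ}
K_Z\cong\pi^*\big(K_S\otimes\gamma^*\OO(-2)\big).
\end{equation}

As a smooth manifold $Z=S\times W/\Lambda$, and both factors are complex submanifolds at every point. The real torus $W/\Lambda$ acts on $Z$ by holomorphic translations, and the diagonal action of $G$ is holomorphic. By \eqref{periods}, a scalar $\zeta\in\mu_6$ acts on the fibers with eigenvalues $(\zeta,\zeta,\zeta^{-1})$.

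\subsection{The obstruction operator}\label{obstruction}
The space of constant complex $1$-forms on $W/\Lambda$ is $W\oplus W^*$, where $v\in W$ stands for the form $w\mapsto\langle v,w\rangle$. By \eqref{periods}, those of type $(1,0)$ over $s$ are $E_s\oplus Q_s^*$. Scalars act on $W$ and $W^*$ by inverse characters, so the $\mu_6$-invariant constant forms are
\begin{equation}\label{constant}
\bigoplus_{j=0}^3\textstyle\bigwedge^jW\otimes\bigwedge^jW^*.
\end{equation}
The summand $j=1$ is $\End(W)=\C\eta\oplus V$, where $\eta$ is the identity and $V$ is the space of traceless endomorphisms. The $2$-form $\eta$ is nondegenerate, $G$-invariant and everywhere of type $(1,1)$. Wedging with $\eta$ is an isomorphism from constant $2$-forms to constant $4$-forms. Thus \eqref{constant} equals
\begin{equation}\label{constant2}
\langle 1,\eta,\eta^2,\eta^3\rangle_{\C}\ \oplus\ V\ \oplus\ \eta\wedge V.
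\end{equation}

The group $\Gamma$ acts on $V$ by conjugation, and $V$ is stable under complex conjugation of forms. Its type decomposition over $S$ is orthogonal and is given by
\[
V^{2,0}=\Hom(E^\perp,E),\quad
V^{1,1}=V\cap(\End E\oplus\End E^\perp),\quad
V^{0,2}=\Hom(E,E^\perp).
\]
We obtain a double subcomplex
\[
M(S)=\big(A(S)\otimes V\big)^\Gamma\subset A(Z)^G.
\]
Its bigrading is Deligne's bigrading of forms with values in a variation of Hodge structure \cite{Z}. Our variation is not polarized, however, so the usual Hodge theorem is unavailable.

Let $\nabla=\nabla'+\nabla''$ be the unitary connection on each $V^{p,q}$ obtained from $d$ by orthogonal projection. Since $d=\p+\db$ on $Z$, we have
\[
\db=\nabla''+\theta,\qquad \p=\nabla'+\bar\theta,
\]
where $\theta$ is a $(1,0)$-form on $S$ with values in $\Hom(V^{p,q},V^{p-1,q+1})$ and $\bar\theta$ is its conjugate. Write $M^j(S)$ for the part of degree $j$ along $S$, so that $0\leq j\leq2$. Define
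\begin{equation}\label{P}
P_S=\p\db=\nabla'\nabla''+\bar\theta\theta:\ M^0(S)\longrightarrow M^2(S).
\end{equation}
The data $\nabla,\theta,\bar\theta$ are compatible with pullback under maps of $\Gamma$-curves over $\PP(W)$.

\begin{proposition}\label{criterion}
If $P_S$ is injective, then $Z/G$ has a projective resolution satisfying the $\p\db$-lemma.
\end{proposition}

\begin{proof}
We first reduce to translation-invariant forms. The bundle $\Omega^p_Z$ has a translation-invariant filtration whose graded pieces are pulled back from $S$. Translations act trivially on the sheaves $R^q\pi_*\OO_Z$. By the Leray spectral sequence they therefore act unipotently on $H^q(Z,\Omega_Z^p)$, and hence trivially, as $W/\Lambda$ is compact. Averaging shows that the inclusion of translation-invariant forms is an isomorphism on $\db$-cohomology. By conjugation the same holds for $\p$-cohomology. This remains true after taking $G$-invariants. So Lemma \ref{E1} and \eqref{constant2} give
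\[
\KK(A(Z)^G)\cong\KK(A(S)^\Gamma)^{\oplus4}\oplus\KK(M(S))^{\oplus2}.
\]
The first summand vanishes because $S$ is K\"ahler.

After division by an invariant area form, $P_S$ is a nonzero constant multiple of $\nabla^*\nabla$ plus an invariant operator of order zero. It thus has index zero on invariant sections. Being injective, it is bijective.

Now let $x\in M^j(S)$ be $\p$-closed and $\db$-closed, with $x=\p u+\db v$ for some $u,v\in M^{j-1}(S)$. If $j=0$, then $x=0$. If $j=1$, applying $\db$ and $\p$ gives $P_Su=P_Sv=0$, so again $x=0$. If $j=2$, then $x$ lies in the image of $P_S$. Hence $\KK(M(S))=0$, and so $\KK(A(Z)^G)=0$.

The fixed locus of a nontrivial scalar is a finite union of sections of $\pi$. A nonscalar element of $G$ acts nontrivially on $S$, so its fixed locus lies in finitely many fibers. All fixed components are therefore K\"ahler, and Lemma \ref{resolution} applies.
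\end{proof}

\section{Stability under base change}\label{sec-stability}

\subsection{The reference curve}
Let $\iota:C\hookrightarrow\PP(W)$ be the cubic $x^3+y^3+z^3=0$, with origin $o=[0:1:-1]$. We recall the classical description of the action of $\Gamma$ \cite{AD}. The elements $a$ and $b$ generate the translations by $C[3]$, and $r$ acts as $p\mapsto-p$. The divisor $xyz=0$ on $C$ is the reduced divisor $C[3]$ of flexes.

It follows that the points with nontrivial stabilizer are exactly the $36$ points of $C[6]$, each with stabilizer of order two. The quotient map
\[
\psi:C\longrightarrow C/\Gamma\cong\PP^1
\]
has four branch points $q_1,\dots,q_4$.

Multiplication by $-2$ is the identity on $C[3]$, so it commutes with $\Gamma$. We make $C$ into a $\Gamma$-curve by means of the immersion
\[
\varphi=\iota\circ[-2]:C\longrightarrow\PP(W).
\]
Note that $\varphi$ sends all four fixed points of $r$ to $o$, the $(-1)$-eigenline of $r$.

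Put $T=\varphi^*T_{\PP(W)}=\Hom(E,Q)$ and consider the equivariant normal sequence
\begin{equation}\label{normal}
0\longrightarrow T_C\longrightarrow T\longrightarrow N\longrightarrow0.
\end{equation}
The invariant rational function $xyz/(x^3+y^3+z^3)$ defines an invariant section of the normal bundle of $\iota$, with divisor $C[3]$. Pulling it back by $[-2]$ gives an equivariant isomorphism
\begin{equation}\label{N}
N\cong\OO_C(C[6]).
\end{equation}
Since $N\cong\varphi^*\OO(3)$ and $\psi^*(q_1+\dots+q_4)=2\,C[6]$, we also get
\begin{equation}\label{descent}
\varphi^*\OO(6)\cong\psi^*\OO(4).
\end{equation}

\begin{lemma}\label{vanishing}
For $j=0,1$, we have $H^j(C,T)^\Gamma=0$ and $H^j(C,N^{-1}\otimes T)^\Gamma=0$.
\end{lemma}

\begin{proof}
An invariant meromorphic function has even order at each point of $C[6]$. By \eqref{N}, the space $H^0(N)^\Gamma$ is therefore one-dimensional. A nonzero holomorphic $1$-form on $C$ is anti-invariant under $r$, and its square is an invariant trivialization of $K_C^2$. Together with $\deg N>0$ and Serre duality, these facts give the following dimensions:
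\[
\begin{array}{c|cccc}
 & T_C & N & N^{-1}\otimes T_C & \OO_C\\ \hline
\dim (H^0)^\Gamma & 0&1&0&1\\
\dim (H^1)^\Gamma & 1&0&1&0
\end{array}
\]

The bundle $T$ is a quotient of $\varphi^*\OO(1)^{\oplus3}$, so $H^1(T)=0$. The connecting map $H^0(N)^\Gamma\to H^1(T_C)^\Gamma$ is then onto, hence bijective. Thus $H^0(T)^\Gamma=0$.

Moreover \eqref{normal} does not split, because $H^1(T_C)\neq0=H^1(T)$. Tensor it with $N^{-1}$. The connecting map $H^0(\OO_C)^\Gamma\to H^1(N^{-1}\otimes T_C)^\Gamma$ sends $1$ to the extension class, so it is bijective as well. This proves the second vanishing.
\end{proof}

\begin{proposition}\label{reference}
For the $\Gamma$-curve $(C,\varphi)$, the operator $P_C$ is injective.
\end{proposition}

\begin{proof}
The Hodge filtration of $V\otimes\OO_C$ has $F^2=\Hom(Q,E)$, while $F^1$ consists of the endomorphisms preserving $E$. In first degree $p$, the $\db$-cohomology of $M(C)$ is the invariant hypercohomology of the two-term complex
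\[
\mathcal{C}_p=\big[\,\mathrm{gr}_F^p\xrightarrow{\ \theta\ }\mathrm{gr}_F^{p-1}\otimes K_C\,\big],\qquad 0\leq p\leq3.
\]
The trace form on $V$ makes $\mathcal{C}_p$ and $\mathcal{C}_{3-p}$ Serre dual, so it is enough to treat $p=0$ and $p=1$.

The complex $\mathcal{C}_0$ is the single bundle $T$. For $p=1$, let $u$ be a local holomorphic section of $F^1$, acting as $\lambda$ on $E$ and as $u_Q$ on $Q$. The map $u\mapsto u_Q-\lambda$ identifies $\mathrm{gr}^1_F$ with $\End Q=\End T$. Differentiating $ue=\lambda e$ for a local frame $e$ of $E$ yields
\[
(du)\,e\equiv-(u-\lambda)\,de \pmod E.
\]
So, up to sign, $\theta$ is the restriction map $\End T\to\Hom(T_C,T)$. It is surjective with kernel $N^{-1}\otimes T$.

By Lemma \ref{vanishing}, $M(C)$ has no $\db$-cohomology. By conjugation it has no $\p$-cohomology. Lemma \ref{E1} gives $H_A(M(C))=0$, and the part of this group in lowest total degree is $\ker P_C$.
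\end{proof}

\subsection{Maximum principle and regularity}
Fix a round metric on $C/\Gamma=\PP^1$. For small $\varepsilon>0$, let $D_1(\varepsilon)$ and $D_2(\varepsilon)$ be the closed discs of radius $\varepsilon$ around $q_1$ and $q_2$, and let $U_\varepsilon$ be the complement of their union.

\begin{definition}\label{admissible}
A branched cover $\beta:B\to\PP^1$ is \emph{$\varepsilon$-admissible} if it is a trivial covering over $U_\varepsilon$ and the normalization $S$ of $B\times_{\PP^1}C$ is connected.
\end{definition}

In this situation, let $\rho:S\to C$ and $\varpi:S\to B=S/\Gamma$ be the projections. We regard $S$ as a $\Gamma$-curve through $\gamma=\varphi\circ\rho$. Over $\psi^{-1}(U_\varepsilon)$, the map $\rho$ is a trivial covering, and \emph{each of its sheets is $\Gamma$-stable}.

\begin{theorem}\label{stability}
There is $\varepsilon_0>0$ such that $P_S$ is injective for every $\varepsilon$-admissible cover with $\varepsilon\leq\varepsilon_0$, whatever its degree and genus.
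\end{theorem}

\begin{proof}
Let $\Sigma=\psi^{-1}(\{q_1,q_2\})$. We begin with an estimate near $\Sigma$ that does not depend on the cover.

Let $z$ be a coordinate on $C$ centered at a point of $\Sigma$, and suppose $P_Su=0$. Away from the ramification points of $\rho$, we use $z$ as a coordinate on $S$. By \eqref{P} and the curvature identity, $\nabla_z\nabla_{\bar z}u$ and $\nabla_{\bar z}\nabla_zu$ are obtained from $u$ by bounded endomorphisms pulled back from $C$. Put $t_1=|\nabla_zu|$ and $t_2=|\nabla_{\bar z}u|$. Then
\[
\p_z\p_{\bar z}|u|^2\geq t_1^2+t_2^2-c|u|^2,\qquad
\big|\p_z|u|^2\big|\leq(t_1+t_2)|u|,
\]
where $c\geq0$ depends only on the data on $C$. With $\ell=c+1$ we get
\begin{align*}
e^{-\ell|z|^2}\p_z\p_{\bar z}\big(e^{\ell|z|^2}|u|^2\big)
&\geq(1+\ell^2|z|^2)|u|^2-2\ell|z|(t_1+t_2)|u|+t_1^2+t_2^2\\
&\geq(1-\ell^2|z|^2)|u|^2.
\end{align*}

Fix open coordinate discs of radius at most $1/\ell$ around the points of $\Sigma$, with disjoint closures, and let $\Omega$ be their union. The smooth function $e^{\ell|z\circ\rho|^2}|u|^2$ is subharmonic on $\rho^{-1}(\Omega)$, including at the ramification points by continuity. Every component of $\rho^{-1}(\Omega)$ has nonempty boundary, and the weight lies between $1$ and $e$. The maximum principle gives
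\begin{equation}\label{max}
\max_S|u|^2\leq e\cdot\max_{\rho^{-1}(C\setminus\Omega)}|u|^2.
\end{equation}

Suppose now that the theorem is false. Then there are $\varepsilon_k\to0$, $\varepsilon_k$-admissible covers, and invariant solutions $u_k$ with $\max|u_k|=1$. For large $k$, the compact set $C\setminus\Omega$ is contained in $\psi^{-1}(U_{\varepsilon_k})$. By \eqref{max}, restricting $u_k$ to a suitable sheet gives a $\Gamma$-invariant section $v_k$ over $\psi^{-1}(U_{\varepsilon_k})$ with
\[
\p\db v_k=0,\qquad |v_k|\leq1,\qquad \max_{C\setminus\Omega}|v_k|^2\geq e^{-1}.
\]
By interior elliptic estimates, a subsequence converges smoothly on compact subsets of $C\setminus\Sigma$. The limit $v$ is a nonzero bounded invariant solution on $C\setminus\Sigma$.

It remains to remove the singularities. Take a smooth function $\chi$ on $\mathbb{R}$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Near each point of $\Sigma$ set $\chi_\delta=\chi(\log|z|/\log\delta)$, and extend $\chi_\delta$ by $1$ elsewhere. Then
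\[
\int_C\big(|d\chi_\delta|+|\Delta\chi_\delta|\big)=O\big(|\log\delta|^{-1}\big).
\]
Test the equation for $v$ against $\chi_\delta w$, where $w$ is any smooth section, and let $\delta\to0$. The principal part of the operator is the Laplacian and $v$ is bounded, so the terms containing derivatives of $\chi_\delta$ tend to zero. Thus $v$ is a weak solution on all of $C$, and it is smooth by ellipticity. This contradicts Proposition \ref{reference}.
\end{proof}

\section{Kodaira dimension of fiber spaces with \texorpdfstring{$\p\db$}{ddbar}-lemma}\label{sec-kodaira}

\subsection{Construction of the counterexamples}

\begin{theorem}\label{main}
Let $B$ be a compact Riemann surface, $h:B\to\PP^1$ a nonconstant holomorphic map and $H=h^*\OO(1)$. Then $B$ is the base of a fiber space $X\to B$, where $X$ is a $\p\db$-fourfold with $\kappa(X)=\kappa(B,3K_B-H)$, and the general fiber is K\"ahler of Kodaira dimension zero.
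\end{theorem}

\begin{proof}
Fix a small $\varepsilon\leq\varepsilon_0$ and write $D_j=D_j(\varepsilon)$.

\smallskip
\emph{Step 1: the cover.} For $j=1,2$ choose a point $q_j'\neq q_j$ in the interior of $D_j$, and an arc in that interior joining it to $q_j$. Take four copies of $\PP^1$. Glue them crosswise along the first arc according to the permutation $(12)(34)$, and along the second arc according to $(23)$.

The result is a connected cover of degree four with six simple ramification points. It has genus zero, so it is a rational map $R:\PP^1\to\PP^1$, and it is trivial over $U_\varepsilon$. The numbers of unramified points of $R$ over $q_1,q_2,q_3,q_4$ are $0,2,4,4$. Let $\Theta$ be the sum of these ten points.

Choose a closed disc $D'\subset R^{-1}(D_1\setminus\{q_1\})$. After composing $h$ with a M\"obius transformation, which does not change $H$, we may assume that all its critical values lie in $D'$. Then $h$ is a trivial covering outside $D'$. Hence
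\[
\beta=R\circ h:B\longrightarrow\PP^1
\]
is trivial over $U_\varepsilon$.

The first sheet of $R$ gives a section of $R$ over $\PP^1\setminus D_1$, which lifts to a section of $\beta$. So the normalized fiber product $S$ contains a $\Gamma$-stable copy of the connected set $C\setminus\psi^{-1}(D_1)$. Since $\Gamma$ permutes the components of $S$ transitively, $S$ is connected. Thus $\beta$ is $\varepsilon$-admissible.

Let $Z\to S$ be the associated family of tori. By Theorem \ref{stability} and Proposition \ref{criterion}, $Z/G$ has a projective resolution $X$ satisfying the $\p\db$-lemma. Let $f:X\to S/\Gamma=B$ be the induced map. Its general fiber $F$ is a projective resolution of $Z_s/\mu_6$, where $Z_s$ is a fiber of $\pi$. In particular $F$ is connected and K\"ahler.

\smallskip
\emph{Step 2: the canonical bundle of $Z$.} The map $\varpi:S\to B$ is branched, with index two, exactly at those points over $q_1,\dots,q_4$ where $\beta$ has odd local degree. These points form the reduced divisor $h^*\Theta$. Hence
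\[
6K_S\sim\varpi^*(6K_B+3h^*\Theta)\sim\varpi^*(6K_B+30H).
\]
By \eqref{descent} and $\deg R=4$,
\[
\gamma^*\OO(12)\cong\varpi^*\beta^*\OO(8)\cong\varpi^*(32H).
\]
Substituting in \eqref{KZ} gives $6K_Z\sim\pi^*\varpi^*(6K_B-2H)$. Therefore
\begin{equation}\label{kappaZ}
\kappa(Z)=\kappa(B,3K_B-H).
\end{equation}

\smallskip
\emph{Step 3: the singularities.} The \emph{age} of a linear map of finite order with eigenvalues $e^{2\pi i\alpha_k}$, $0\leq\alpha_k<1$, is $\sum\alpha_k$. We use the Reid--Tai criterion \cite{R}: if every nontrivial element of every stabilizer has age at least one, then the pluricanonical forms on a resolution of the quotient are exactly the invariant pluricanonical forms upstairs.

Let $\zeta=e^{2\pi ij/6}$ with $0\leq j\leq5$. For $j\neq0$, the scalar $\zeta$ acts at a fixed point with eigenvalues $(1,\zeta,\zeta,\zeta^{-1})$. Its age is $1+j/6$.

A nonscalar element with a fixed point on $Z$ also has one on $C$, so it is conjugate to some $\zeta r$. If $r$ fixes $s\in S$, then $\rho(s)\in C[2]$, and so $\gamma(s)=o$. Thus $r$ acts as $-1$ on $E_s$, as the identity on $Q_s$, and as $-1$ on $T_sS$. The eigenvalues of $\zeta r$ are therefore $(-1,\zeta,\zeta,-\zeta^{-1})$. Its age is
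\[
\frac12+\frac j3+\Big\{\frac12-\frac j6\Big\}\geq1+\frac j6,
\]
where the braces denote the fractional part.

So the canonical ring of $X$ is the $G$-invariant part of that of $Z$. It follows that $\kappa(X)=\kappa(Z)$, which is given by \eqref{kappaZ}. The same criterion applied to $Z_s/\mu_6$ gives $\kappa(F)=\kappa(Z_s)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{0cor}]
Let $B$ have genus $g\geq2$. If $\deg h>6g-6$, then $\kappa(X)=-\infty$. If $h$ is given by a base point free pencil in $|3K_B|$, then $\kappa(X)=0$. In both cases $\kappa(F)+\kappa(B)=1$.

For general $n$ and $m$, take $X$ with $\kappa(X)=-\infty$. Let $B'$ be a product of $m-1$ curves of genus two, and let $Y$ be an abelian variety of dimension $n-m-3$. Then $X\times B'\times Y\to B\times B'$ violates \eqref{iitaka}.

The product is again a $\p\db$-manifold. Indeed, $\KK(M)=0$ means that $M$ is a direct sum of complexes with zero differentials and of squares of isomorphisms \cite[\S5]{DGMS}. This property is preserved by tensor products. It passes to the product manifold by the K\"unneth formula for Dolbeault cohomology and Lemma \ref{E1}.
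\end{proof}

\subsection{Fibers of positive geometric genus}
In Theorem \ref{main}, the group $\mu_6$ acts nontrivially on $H^0(Z_s,K_{Z_s})$, so $H^0(F,K_F)=0$. This feature cannot be avoided.

\begin{proposition}\label{positive}
Let $f:X\to B$ be a fiber space, where $X$ is a $\p\db$-manifold and $B$ is a curve of genus $g\geq2$. If $H^0(F,K_F)\neq0$, then $\kappa(X)\geq1$.
\end{proposition}

\begin{proof}
The sheaf $\mathcal{E}=f_*K_X$ is a vector bundle of positive rank.

Suppose first that $H^1(B,\mathcal{E})=0$. By Riemann--Roch,
\[
\deg\mathcal{E}\geq(g-1)\operatorname{rank}\mathcal{E}>0.
\]
The first term $\mathcal{A}$ of the Harder--Narasimhan filtration of $\mathcal{E}$ is then semistable of positive degree, hence ample \cite{H}. Fix a general point $t\in B$. For large $k$, the bundle $\mathrm{Sym}^k\mathcal{A}\otimes\OO_B(-t)$ is globally generated, and the multiplication map $\mathrm{Sym}^k\mathcal{A}\to f_*(kK_X)$ is nonzero. So $kK_X-f^*t$ is effective, and $\kappa(X)\geq1$.

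Suppose next that $H^1(B,\mathcal{E})\neq0$. Choose distinct regular values $t_1,\dots,t_k$ with $H^1(B,\mathcal{E}(\sum t_j))=0$, and let $F_j=f^{-1}(t_j)$. The nonzero subspace $H^1(B,\mathcal{E})\subset H^1(X,K_X)$ maps to zero in $H^1(X,K_X+\sum F_j)$. Thus the connecting map
\[
\bigoplus_jH^0(F_j,K_{F_j})\longrightarrow H^1(X,K_X)
\]
is nonzero. By Serre duality, some restriction map $H^{n-1}(X,\OO_X)\to H^{n-1}(F_j,\OO_{F_j})$ is nonzero, where $n=\dim X$.

By the $\p\db$-lemma, every class in $H^{n-1}(X,\OO_X)$ is represented by the conjugate of a holomorphic form. So there is a holomorphic $(n-1)$-form $\alpha$ on $X$ with $\alpha|_{F_j}\neq0$. The forms $\alpha\wedge f^*\tau$, for $\tau\in H^0(B,K_B)$, span a $g$-dimensional subspace of $H^0(X,K_X)$. Again $\kappa(X)\geq1$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{resolution}}\label{app}

We use two facts. First, pullback by a generically finite surjective holomorphic map of compact complex manifolds is injective on Bott--Chern cohomology. This is because pushforward of currents is a left inverse, up to the degree.

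Second, let $Z'$ be the blow-up of $Z$ along a submanifold $Y$ of codimension $c$. By Stelzig's blow-up formula \cite{S2}, the complex $A(Z')$ is related by morphisms as in Lemma \ref{E1} to the direct sum of $A(Z)$ and $c-1$ shifted copies of $A(Y)$. If $Y$ is K\"ahler, it follows that $\dim\KK(A(Z'))=\dim\KK(A(Z))$. By the first fact, pullback is then an isomorphism $\KK(A(Z))\to\KK(A(Z'))$.

By Hironaka's theorem, $Z/G$ has a resolution $X$ which is the blow-up of a coherent ideal $\mathcal{I}$ cosupported on the singular locus. The ideal $\mathcal{I}\OO_Z$ is $G$-invariant and is cosupported in the union of the fixed loci. Canonical principalization \cite{Wl} provides a $G$-equivariant sequence of blow-ups $Z'\to Z$, with smooth centers lying over this union, which makes $\mathcal{I}\OO_{Z'}$ invertible. We get a $G$-invariant, generically finite, surjective holomorphic map $Z'\to X$.

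Each component of each center is a compact manifold with a projective morphism to a component of a fixed locus, so it is K\"ahler. Thus pullback is a $G$-equivariant isomorphism $\KK(A(Z))\to\KK(A(Z'))$. Finally,
\[
\KK(A(X))\hookrightarrow\KK(A(Z'))^G\cong\KK(A(Z))^G=\KK(A(Z)^G)=0,
\]
so $X$ is a $\p\db$-manifold. \qed

\end{document}
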